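\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\newtheorem{rmk}[thm]{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\err{\mathsf{err}}
\def\Crt{\mathsf{Crt}}
\def\op{\mathsf{op}}
\def\de{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Spurious Memories of the Hopfield Model at Positive Load}
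\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the odd mixture states of the Hopfield model with $\pm1$ patterns are metastable at every load and temperature where the equations of Amit, Gutfreund and Sompolinsky have a stable solution describing them. Every signed $k$-tuple of patterns then carries a state with the predicted overlaps and free energy, which traps Glauber dynamics for an exponentially long time. In particular, mixtures of three patterns survive at all loads up to $0.029$; the predicted threshold is about $0.03$. The proof adapts Huang's reduction to a model with a planted TAP solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hopfield model \cite{Hop82} is the basic model of associative memory. Fix a \textbf{load} $\alpha>0$ and an inverse temperature $\beta>0$. Let $P=\lfloor\alpha N\rfloor$, and draw patterns $\xi^1,\dots,\xi^P$ independently and uniformly from $\Sigma_N=\{\pm1\}^N$. For $\sigma\in\Sigma_N$ and $B\subseteq\Sigma_N$, the overlaps, Hamiltonian and partition function are
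\[
O_a(\sigma)=\frac{\la\xi^a,\sigma\ra}{N},\qquad
H(\sigma)=\frac{\beta N}{2}\sum_{a=1}^P O_a(\sigma)^2,\qquad
Z_N(B)=\sum_{\sigma\in B}e^{H(\sigma)}.
\]
The model is designed so that the dynamics gets trapped near each pattern. It also has traps that were never stored. The best known of these are the \textbf{mixture states}, which lie near the coordinatewise majority of an odd number $k\ge3$ of patterns.

Amit, Gutfreund and Sompolinsky (AGS) found these states for bounded $P$ \cite{AGS85}, and extended their description to positive load by the non-rigorous replica method \cite{AGS87}. Let $\xi$ be uniform on $\{\pm1\}^k$ and let $Z\sim\cN(0,1)$ be independent of it. For $\mu\in\RR^k$ and $s>0$, put $Y=\beta\la\mu,\xi\ra+\sqrt s Z$. The \textbf{AGS equations} are
\begin{equation}\label{eq:ags}
\mu=\EE[\xi\tanh Y],\qquad q=\EE\tanh^2Y,\qquad
s=\frac{\alpha\beta^2q}{(1-\chi)^2},\qquad\text{where }\chi=\beta(1-q)<1 .
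\end{equation}
Each stable solution is predicted to describe a state with overlaps $\mu$ and free energy
\begin{equation}\label{eq:f}
f=\EE\log(2\cosh Y)-\frac{\beta\|\mu\|^2}{2}-\frac{s(1-q)}{2}
+\frac\alpha2\Big(\frac{\beta q}{1-\chi}-\log(1-\chi)\Big).
\end{equation}
In this way AGS predicted that mixtures of three patterns persist up to load $\alpha\approx0.03$.

\begin{dfn}\label{dfn:stable}
A solution of \eqref{eq:ags} is \textbf{stable} if the following hold.
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
\item\label{S1} $s\,\EE\sech^4Y<q$.
\item\label{S2} $\beta\,\EE[\xi\xi^\top\sech^2Y]\prec I$.
\item\label{S3} $\mathrm d\alpha/\mathrm ds>0$. Here $\beta$ is fixed, the first two equations in \eqref{eq:ags} define $(\mu,q)$ locally as a function of $s$ (by \ref{S2}), and the third defines $\alpha$.
\end{enumerate}
\end{dfn}
Condition \ref{S1} is the de Almeida--Thouless (AT) condition, \ref{S2} is stability in the $k$ overlaps, and \ref{S3} says that the branch of solutions has not turned back at a spinodal point.

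\begin{dfn}\label{dfn:state}
Let $a_1,\dots,a_k\le P$ be distinct and $\varsigma\in\{\pm1\}^k$. A \textbf{$(\delta,c)$-state} for this signed tuple is a pair of sets $B_0\subseteq B\subseteq\Sigma_N$ such that:
\begin{enumerate}[label=(\alph*)]
\item every $\sigma\in B$ has $|O_{a_j}(\sigma)-\varsigma_j\mu_j|\le\delta$ for $j\le k$, and $|O_a(\sigma)|\le\delta$ for all other $a$;
\item $|N^{-1}\log Z_N(B)-f|\le\delta$;
\item $Z_N(B\setminus B_0)\le e^{-cN}Z_N(B_0)$, and the Hamming distance from $B_0$ to $\Sigma_N\setminus B$ exceeds $cN$.
\end{enumerate}
\end{dfn}

Property (c) is metastability. Take a Markov chain that preserves the Gibbs measure and flips at most $cN$ spins per step, such as Glauber dynamics. Start it from the Gibbs measure conditioned on $B_0$. By stationarity, at any given time it lies in $B\setminus B_0$ with probability at most $e^{-cN}$. So it stays in $B$ for $e^{cN/2}$ steps, except with probability $e^{-cN/2}$.

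Our main result confirms the AGS prediction for mixture states.

\begin{thm}\label{thm:mix}
Let $k\ge3$ be odd, and suppose \eqref{eq:ags} has a stable solution with $\mu_1=\dots=\mu_k>0$. For every $\delta>0$ there is $c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$ every signed $k$-tuple of patterns has a $(\delta,c)$-state.
\end{thm}

For $\delta<\mu_1/2$ this gives $2^k\binom Pk$ disjoint spurious states. The hypothesis can be checked by hand over almost all of the predicted range of loads.

\begin{cor}[Proved in Appendix~\ref{app:numerics}]\label{cor:loads}
Suppose $k=3$ and $\alpha\le0.029$, or $k\ge3$ is odd and $\alpha\le1/(15k)$. Then Theorem~\ref{thm:mix} applies for some $\beta$.
\end{cor}

We deduce Theorem~\ref{thm:mix} from Theorem~\ref{thm:main}, which treats every stable solution of \eqref{eq:ags}, symmetric or not, under one further scalar inequality.

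\begin{rmk}
We do not prove that mixture states are absent outside the stable region. We also do not treat zero temperature, where the AT condition fails, or the overlap of two samples from one state.
\end{rmk}

\subsection{Related work}
The closest earlier result is due to Newman \cite{New88}, who showed that energy barriers around mixtures persist at very small positive load. Koml\'os and Paturi \cite{KP88} also constructed extraneous stable configurations. Gayrard \cite{Gay25} showed that a large family of mixtures are exact local minima of the energy when $P$ grows sublinearly. To our knowledge, neither the predicted region of metastability nor the free energy \eqref{eq:f} had been established for a mixture at positive load.

More is known about single patterns. Zero-temperature capacity bounds appear in \cite{New88,FST01}, and the retrieval phase at small load is analyzed in \cite{BG97,Tal11}. Recently Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{ABC26} found the limiting free energy at all loads and temperatures. Their variational problem is optimized with at most one condensed pattern, so the limit does not see mixtures. Kac--Rice methods for TAP states of Ising spin glasses are developed in \cite{FMM21,Bou26,Pei26}.

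Our method comes from Huang's upper bound on the capacity of the Ising perceptron \cite{Hua24}. Other borrowed ideas are credited where they are used.

\subsection{Notation}
Constants $C,c>0$ depend only on $\alpha,\beta,k$ and the solution of \eqref{eq:ags}, unless stated otherwise. Plain $o(\cdot)$ refers to $N\to\infty$ with everything else fixed, and ``with high probability'' means with probability $1-o(1)$. Scalar functions act on vectors coordinatewise. We write $P_m^\perp$ for the projection orthogonal to $m$, and $\mathbb W_2$ for the $2$-Wasserstein distance.

\section{Further background and proof outline}

\subsection{Planting a TAP solution}
Interpolation methods compute the dominant contribution to a partition function, and a mixture state is not dominant. One could fix its $k$ overlaps, but one would then have to control every other state with those overlaps. We instead work near a solution of the TAP equations (see \cite{Mez17} for their derivation in this model).

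Let $X$ be the rescaled matrix of the patterns not involved in the mixture. The TAP equations involve a vector $m$ of magnetizations and a vector $n$ indexed by patterns. For fixed $(m,n)$ they are linear in $X$. So if $(m,n)$ is chosen first and $X$ is sampled subject to these equations, moments of the partition function are computable.

Bolthausen \cite{Bol19} and Ding and Sun \cite{DS19} imitate this by conditioning on the iterates of approximate message passing (AMP). Upper bounds then lead to an optimization whose dimension grows with the number of iterates. The key idea of \cite{Hua24} is that the true model is approximately contiguous to the planted one, so that one may condition on the TAP solution alone.

\subsection{Approximate contiguity}
The reduction in \cite{Hua24} uses the Kac--Rice formula for Gaussian disorder and has an $o(1)$ error. Our disorder is discrete, and we need an error that survives a union bound over $N^k$ tuples. We therefore smooth the delta function in the Kac--Rice formula, obtaining a weighted volume $\Crt$ of approximate TAP solutions. (Approximate critical points are also counted in \cite{HS23}.) For an explicit constant $\Lambda$, we prove two estimates.
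\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} The expectation of $\Crt$ is at most $e^{-N\Lambda}$, to exponential order.
\item\label{R2} With probability $1-e^{-cN}$, $\Crt$ is at least $e^{-N\Lambda}$, to exponential order.
\end{enumerate}
They play the roles of uniqueness and existence of the TAP solution in \cite{Hua24}. Together they show that a property which fails with exponentially small probability in the planted model holds at some approximate TAP solution of the true model. For \ref{R2}, we perturb a late AMP iterate for Gaussian disorder and then transfer to $\pm1$ disorder.

\subsection{Moments in planted model}
Near the planted solution, the first moment is an optimization in $k+2$ variables. We show that stability makes the origin a strict local maximum, with value $f$. This gives the barrier, provided the center of the state really has weight $e^{Nf}$. That lower bound comes from a comparison with two Sherrington--Kirkpatrick (SK) type models.

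\section{Formal statement of results}\label{sec:results}

\subsection{Main result}
Fix a stable solution of \eqref{eq:ags}, and define
\[
v=\frac1{1-\chi},\qquad d=\alpha\beta v,\qquad p=\alpha\beta qv^2,\qquad b^2=\frac sq=\alpha\beta^2v^2 .
\]
Then $s=\beta p$ and $p=s(1-q)+dq$. For a centered law $\pi$ on $\RR$ and $t\ge0$, let
\[
\psi_\pi(t)=\EE\log\int\exp\big(txx^*+\sqrt tZx-tx^2/2\big)\,\pi(\mathrm dx),\qquad x^*\sim\pi,
\]
where $Z\sim\cN(0,1)$ is independent of $x^*$. For $y\in\RR$, let $\pi_y$ be the law of $\sigma-\tanh y$, where $\sigma$ is a sign with mean $\tanh y$.

\begin{con}\label{con:plefka}
For all $t\ge0$, $\EE\,\psi_{\pi_Y}(t)\le t^2/(4b^2)$.
\end{con}
This is a version of the generalized Plefka condition of \cite{CPS23}.

\begin{thm}[Main result, general $\mu$]\label{thm:main}
The conclusion of Theorem~\ref{thm:mix} holds for every $k\ge1$ and every stable solution of \eqref{eq:ags} satisfying Condition~\ref{con:plefka}.
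\end{thm}

\begin{ppn}[Proved in Appendix~\ref{app:plefka}]\label{ppn:plefka}
If $k$ is odd and $\mu_1=\dots=\mu_k>0$, then \ref{S1} implies Condition~\ref{con:plefka}.
\end{ppn}
Theorem~\ref{thm:mix} follows from these two statements. Outside the appendices we assume the hypotheses of Theorem~\ref{thm:main}.

\subsection{Planted model}
By symmetry and a union bound, it suffices to treat the tuple $(1,\dots,k)$ with positive signs. Let $\Xi\in\{\pm1\}^{k\times N}$ hold these patterns, and let $\xi_i$ be its $i$-th column.

We fix a deterministic sequence $\Xi=\Xi_N$ whose empirical column law tends to the uniform law. We will bound the conditional failure probability by $e^{-cN}$ for large $N$, with $c$ independent of the sequence. Arguing along subsequences, the same bound then holds for all large $N$ and all $\Xi$ whose column law lies in some fixed neighborhood of the uniform law. By Hoeffding's inequality, this is enough.

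Let $M=P-k$, let $G\in\{\pm1\}^{M\times N}$ hold the other patterns, and put $X=\sqrt{\beta/N}\,G$. Thus
\[
H(\sigma)=\tfrac12\|X\sigma\|^2+\tfrac{\beta}{2N}\|\Xi\sigma\|^2 .
\]
A prime on $\PP$ or $\EE$ means that $G$ has i.i.d.\ standard Gaussian entries instead.

Let $h=\beta\Xi^\top\mu$. To $\theta=(y,n)\in\RR^N\times\RR^M$ we associate
\[
m=\tanh y,\qquad g=y-h,\qquad w=g+dm,\qquad R(\theta)=(Xm-n,\;X^\top n-w).
\]
The \textbf{TAP equations} are $R(\theta)=0$. Let $\cS_\eps$ be the set of $\theta$ such that $\|g\|_\infty,\|n\|_\infty\le\log N$ and the empirical laws of $(\xi_i,g_i)_{i\le N}$ and $(n_a)_{a\le M}$ are within $\mathbb W_2$-distance $\sqrt\eps$ of the laws of $(\xi,\sqrt sZ)$ and $v\sqrt{\beta q}\,Z$.

We use a second small parameter $\eta$, chosen before $\eps$. We write $o_\eps(1)$ for a term that vanishes when $N\to\infty$ and then $\eps\to0$. We write $\err$ for a term that vanishes when $N\to\infty$, then $\eps\to0$, then $\eta\to0$. Both are uniform over $\theta\in\cS_\eps$ and over $\sigma$. Up to $o_\eps(1)$,
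\begin{equation}\label{eq:profile}
\frac{\|m\|^2}N=q,\quad \frac{\|g\|^2}N=s,\quad\frac{\la g,m\ra}N=s(1-q),\quad
\frac{\|n\|^2}N=\frac{\la m,w\ra}N=p,\quad\frac{\Xi m}N=\mu .
\end{equation}
Define a probability density on $\RR^{M+N}$ and a constant by
\[
K(r)=\prod_j\frac1{\pi\eps\cosh(r_j/\eps)},\qquad
\phi=-\frac\alpha2\log(2\pi e\beta q)-\frac12\log(2\pi es)-\alpha\chi v .
\]

\begin{dfn}
For $\theta\in\cS_\eps$, the \textbf{planted model} is the finite measure
\[
\PP_\theta(\cE)=e^{-N\phi}\,\EE[K(R(\theta))\mathbf 1_\cE].
\]
We write $\EE_\theta$ for its integral and $\EE'_\theta$ for the Gaussian version.
\end{dfn}

\subsection{Proof of Theorem~\ref{thm:main}}
The main step is the following approximate contiguity estimate.

\begin{lem}[Proved in \S\ref{sec:reduction}]\label{lem:reduce}
For every $\gamma>0$ and all sufficiently small $\eps$, there is $c=c(\gamma,\eps)>0$ such that for large $N$ and any measurable family of events $(\cE_\theta)$,
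\[
\PP\Big(\bigcap_{\theta\in\cS_\eps}\cE_\theta\Big)\le e^{-cN}+e^{\gamma N}\sup_{\theta\in\cS_\eps}\PP_\theta(\cE_\theta).
\]
\end{lem}

Let $\cR=\{\|R(\theta)\|\le\eta\sqrt N\}$. For $\sigma\in\Sigma_N$ put $x=\sigma-m$ and
\[
u(\sigma)=(u_1,u_2,u_3)=\tfrac1N\big(\la m,x\ra,\la g,x\ra,\Xi x\big)\in\RR^{k+2},
\qquad U_\rho=\{\sigma:\|u(\sigma)\|\le\rho\}.
\]
For a small radius $r_0\le\delta/2$, our candidate state is
\[
B=U_{r_0}\cap\Big\{\max_{a>k}|O_a|\le\delta\Big\},\qquad
B_0=U_{r_0/2}\cap\Big\{\max_{a>k}|O_a|\le\delta/2\Big\}.
\]

\begin{lem}[Proved in \S\ref{sec:reduction}]\label{lem:residual}
We have $\PP_\theta(\cR^c)\le\exp(N(-c\eta^2+o_\eps(1)))$.
\end{lem}

\begin{ppn}[Proved in \S\ref{sec:first}]\label{ppn:first}
For small $r_0$ there is $c_1=c_1(r_0,\delta)>0$ such that
\[
\EE_\theta[\mathbf 1_\cR Z_N(U_{r_0})]\le e^{N(f+\err)},\qquad
\EE_\theta[\mathbf 1_\cR Z_N(U_{r_0}\setminus B_0)]\le e^{N(f-c_1+\err)} .
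\]
\end{ppn}

\begin{ppn}[Proved in \S\ref{sec:lower}]\label{ppn:lower}
For $\gamma\in(0,1)$,
\[
\PP_\theta\big(\cR\cap\{Z_N(U_\eta)\le e^{N(f-\gamma)}\}\big)\le e^{N(-c\gamma^2+\err)}.
\]
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\min(c_1,\delta,1)/4$. Let $\cE_\theta$ be the event that at least one of the following fails:
\[
\cR,\qquad Z_N(U_{r_0})\le e^{N(f+\gamma)},\qquad Z_N(U_{r_0}\setminus B_0)\le e^{N(f-3\gamma)},\qquad Z_N(U_\eta)>e^{N(f-\gamma)}.
\]
Fix $\eta<r_0/2$ small. By the last three results and Markov's inequality, $\PP_\theta(\cE_\theta)\le e^{-c_2N}$ for all small $\eps$ and large $N$, where $c_2>0$ does not depend on $\eps$. Apply Lemma~\ref{lem:reduce} with $c_2/2$ in place of $\gamma$. With probability $1-e^{-cN}$, some $\theta\in\cS_\eps$ satisfies all four conditions.

For this $\theta$ we have $Z_N(B_0)\ge\frac12e^{N(f-\gamma)}$. This gives Definition~\ref{dfn:state}(b) and the inequality in (c). Part (a) holds because $\Xi\sigma/N=\mu+u_3+o_\eps(1)$. Finally, flipping $cN$ spins changes $u$ by $O(\sqrt c)$ and each overlap by at most $2c$. For small $c$ this gives the distance bound in (c).
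\end{proof}

\section{Two comparison estimates}\label{sec:compare}

\subsection{From signs to Gaussians}
Call $F:\RR^{M\times N}\to\RR$ \textbf{tame} if $|\partial_{ai}^jF|\le\ell^j$ for all entries $(a,i)$ and $j\in\{1,2,3\}$, where $\ell=O(N^{-1/2}\log N)$. The implied constant may depend on $\eps$.

Sums and bounded multiples of tame functions are tame. So is $\log\int e^{F_\omega}\de\omega$ when the $F_\omega$ are uniformly tame, because its derivatives are joint cumulants of those of $F_\omega$. The first three derivatives of $\log\cosh$ are bounded, so $G\mapsto\log K(R(\theta))$ is tame, uniformly over $\theta\in\cS_\eps$.

The next lemma is a multiplicative form of Lindeberg's method \cite{Cha05}. It is one-sided, which allows large entries in $A$. These entries account for the possible condensation of further patterns.

\begin{lem}\label{lem:lindeberg}
For tame $F$ and any matrix $A$,
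\[
\EE\,e^{F(G)+\la A,G\ra}\le e^{o(N)+o(1)\|A\|_F^2}\;\EE'e^{F(G)+\la A,G\ra}.
\]
\end{lem}
\begin{proof}
We replace one entry at a time, so let $F$ be a function of one variable $G$ and let $A=a$. Put $\tilde a=a+F'(0)$, $\tilde F(x)=F(x)-F'(0)x$, and $F_0=F(0)+F''(0)/2$. Since $\cosh\tilde a\le e^{\tilde a^2/2}$, the expectation over a sign is at most $\exp(\tilde a^2/2+F_0+\ell^3)$.

By Jensen's inequality, the Gaussian expectation is
\[
e^{\tilde a^2/2}\,\EE'e^{\tilde F(G+\tilde a)}\ge\exp\big(\tilde a^2/2+\EE'\tilde F(G+\tilde a)\big).
\]
Taylor expansion gives
\[
\EE'\tilde F(G+\tilde a)\ge\EE'\tilde F(G)+\tilde a\,\EE'\tilde F'(G)-\ell^2\tilde a^2/2\ge F_0-\ell^3-|\tilde a|\ell^3-\ell^2\tilde a^2/2 .
\]
So each replacement costs a factor at most $\exp(C\ell^3+C\ell^2a^2)$. Since $MN\ell^3=o(N)$, the claim follows.
\end{proof}

\begin{cor}\label{cor:quad}
Let $T$ be an affine map from $\RR^{M\times N}$ to a Euclidean space of dimension $O(N)$, whose linear part has norm $O(1)$. Then $\EE_\theta e^{\|T(G)\|^2/2}\le e^{o(N)}\,\EE'_\theta e^{(1+o(1))\|T(G)\|^2/2}$.
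\end{cor}
\begin{proof}
Write $e^{\|T(G)\|^2/2}$ as the mean of $e^{\la z,T(G)\ra}$ over a standard Gaussian $z$. Apply Lemma~\ref{lem:lindeberg} for each $z$, at a cost $e^{o(N)+o(1)\|z\|^2}$, and integrate over $z$ again.
\end{proof}

\subsection{A quenched lower bound}
For a centered Gaussian process $W$ and a finite measure $\nu$, let $L_\nu(W)=\int e^{W-\Var W/2}\de\nu$. Gaussian interpolation gives the standard comparison
\begin{equation}\label{eq:kahane}
\Cov W_1\le\Cov W_0+a\ \text{ pointwise}\quad\Longrightarrow\quad
\EE\log L_\nu(W_1)\ge\EE\log L_\nu(W_0)-a/2 .
\end{equation}
Indeed, the derivative along the interpolation is a two-replica average of $-\frac12(\Cov W_1-\Cov W_0)$.

The next proof follows El Alaoui and Krzakala \cite{EK18}.

\begin{lem}\label{lem:sk}
Fix $b_0>0$ and $\gamma\in(0,1)$. Let $\pi=\bigotimes_i\pi_i$ be a product of $O(N)$ centered laws with bounded fourth moments, such that
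\[
\sum_i\psi_{\pi_i}(t)\le N\Big(\frac{t^2}{4b_0^2}+\gamma\Big)\qquad\text{for all }t\ge0.
\]
Let $\cA\subseteq\{\|x\|^2\le CN\}$ have $\pi(\cA)\ge\frac12$, and let $\nu=\pi(\cdot\,|\,\cA)$. If $W$ has covariance $b_0^2\la x,x'\ra^2/(2N)$, then $\EE\log L_\nu(W)\ge-O(\sqrt\gamma)N-o(N)$.
\end{lem}
\begin{proof}
The variable $L=L_\nu(W)$ is the density of a law $\mathbb Q$, under which we draw $x^*\sim\nu$ and add $b_0^2\la x,x^*\ra^2/(2N)$ to $W(x)$. We first show that $\log L\le O(\gamma)N$ with high $\mathbb Q$-probability.

Given $x^*$, cover $\cA$ by the finitely many slices $|\la x,x^*\ra/N-a|\le\gamma$ with $a\in\gamma\mathbb Z$. Fix a slice and put $t=b_0^2|a|$. On this slice the added term is at most
\[
\pm t\la x,x^*\ra-\frac{Nt^2}{2b_0^2}+O(\gamma)N,
\]
where $\pm$ is the sign of $a$. Also $t\la x,x'\ra\le\Cov W+Nt^2/(2b_0^2)$. By \eqref{eq:kahane}, the expected logarithm of the slice's contribution to $L$ is therefore at most
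\[
\sum_i\EE_Z\log\int e^{\sqrt tZx\pm txx_i^*-tx^2/2}\pi_i(\mathrm dx)-\frac{Nt^2}{4b_0^2}+O(\gamma)N+\log 2 .
\]
Under $x^*\sim\pi$, the summands are independent and of size $O(1+(x_i^*)^2)$. With the plus sign their means are $\psi_{\pi_i}(t)$.

With the minus sign the means are no larger. To see this, let $\varrho$ be the density of $V=\sqrt tx_i^*+Z$ with respect to $\cN(0,1)$. The two means are $\EE\log\varrho(\pm V)$, and their difference is a relative entropy.

Since $\nu\le2\pi$, Chebyshev's inequality in $x^*$ and Gaussian concentration in $W$ now give $\log L\le O(\gamma)N$ with high $\mathbb Q$-probability. As $\mathbb Q(L\le\frac14)\le\frac14$, we get $\PP(L\ge\frac14)\ge\frac12e^{-O(\gamma)N}$. Finally $\log L$ is an $O(\sqrt N)$-Lipschitz function of standard Gaussians, so concentration gives the bound on its mean.
\end{proof}

We now compare a bipartite model with two SK models, an idea that appears in \cite{BS25}.

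\begin{lem}\label{lem:bip}
Let $\pi$ and $\cA\subseteq\RR^N$ be as in Lemma~\ref{lem:sk} with $b_0=b$. Let $\cZ\subseteq\RR^M$ have mass at least $\frac12$ under $\cN(0,vI)$. Suppose that $|\|x\|^2/N-(1-q)|\le\gamma$ on $\cA$ and $|\|\zeta\|^2/N-\alpha v|\le\gamma$ on $\cZ$. Then
\[
\EE'\log\int_\cA\int_\cZ e^{\la\zeta,Xx\ra}\,\cN(0,I)(\mathrm d\zeta)\,\pi(\mathrm dx)\ge N\Big(\frac\alpha2\log v-C\sqrt\gamma\Big)-o(N).
\]
\end{lem}
\begin{proof}
The density of $\cN(0,I)$ with respect to $\cN(0,vI)$ is $v^{M/2}e^{-\chi\|\zeta\|^2/2}$. On $\cA\times\cZ$, the process $W_1=\la\zeta,Xx\ra$ has variance $\chi\|\zeta\|^2+O(\gamma)N$. So the integral equals $v^{M/2}e^{O(\gamma)N+O(1)}L_\nu(W_1)$, where $\nu$ is $\pi\otimes\cN(0,vI)$ conditioned on $\cA\times\cZ$.

With $\hat b=\beta/b$, we have
\[
\Cov W_1=\frac\beta N\la x,x'\ra\la\zeta,\zeta'\ra\le\frac{b^2\la x,x'\ra^2}{2N}+\frac{\hat b^2\la\zeta,\zeta'\ra^2}{2N}.
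\]
By \eqref{eq:kahane}, it suffices to apply Lemma~\ref{lem:sk} to $x$ and $\zeta$ separately. It applies to $\zeta$ with $b_0=\hat b$, because $M\le\alpha N$, $\alpha v^2=\hat b^{-2}$, and
\begin{equation}\label{eq:psigauss}
\psi_{\cN(0,a)}(t)=\tfrac12\big(ta-\log(1+ta)\big)\le t^2a^2/4 .\qedhere
\end{equation}
\end{proof}

\section{Reduction to planted model}\label{sec:reduction}

In this section we prove Lemmas~\ref{lem:reduce} and~\ref{lem:residual}. Define
\[
\Crt=\int_{\cS_\eps}K(R(\theta))\de\theta,\qquad \Lambda=\alpha\chi v-\alpha\log v .
\]
The set $\cS_\eps$ lies in a product of two balls, of squared radii $N(s+o_\eps(1))$ and $M(\beta qv^2+o_\eps(1))$. Hence
\begin{equation}\label{eq:volume}
\tfrac1N\log\mathrm{Vol}(\cS_\eps)\le\tfrac12\log(2\pi es)+\tfrac\alpha2\log(2\pi e\beta qv^2)+o_\eps(1)=-\Lambda-\phi+o_\eps(1).
\end{equation}

\subsection{Mass of the planted model}
Let $X^\perp=P_n^\perp XP_m^\perp$. For Gaussian $G$, this matrix is independent of $R(\theta)$. The following lemma, with \eqref{eq:volume} and Lemma~\ref{lem:lindeberg}, gives \ref{R1}.

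\begin{lem}\label{lem:mass}
There is $\lambda>0$ such that $\EE'_\theta e^{\lambda\|R(\theta)\|^2}\le e^{o_\eps(1)N}$.
\end{lem}
\begin{proof}
The vector $(Xm,X^\top n)$ is a centered Gaussian on the hyperplane $\Pi=\{(z_1,z_2):\la n,z_1\ra=\la m,z_2\ra\}$. Its covariance has eigenvalues $\beta\|m\|^2/N$ and $\beta\|n\|^2/N$, with multiplicities $M-1$ and $N-1$, and one more eigenvalue of order one. Its density on $\Pi$ is proportional to $e^{-\cI(z)/2}$, where
\[
\cI(z)=\frac N\beta\Big(\frac{\|z_1\|^2}{\|m\|^2}+\frac{\|P_m^\perp z_2\|^2}{\|n\|^2}\Big).
\]
Put $z_0=(n,w)$. By \eqref{eq:profile},
\[
\cI(z_0)/N=\alpha v^2+1-\alpha\chi^2v^2+o_\eps(1)=1+\alpha+2\alpha\chi v+o_\eps(1).
\]
So the density of $R(\theta)$ at $r\in\Pi-z_0$ is $\exp(N\phi+o_\eps(1)N-\la t,r\ra-\cI(r)/2)$, where $t=\frac12\nabla\cI(z_0)$.

By \eqref{eq:profile} again, such $r$ satisfy $\la m,r_2\ra=\la n,r_1\ra+o_\eps(1)N$. Thus $\cI(r)/2\ge2\lambda\|r\|^2-o_\eps(1)N$ for a constant $\lambda>0$.

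The two blocks of $t$ are bounded linear combinations of $n$ and of $g,m$. Let $t''$ keep the coordinates of $t$ exceeding $\eps^{-1/2}$ in absolute value. The $\mathbb W_2$ constraints give $\|t''\|^2=o_\eps(1)N$, so
\[
-\la t,r\ra-\lambda\|r\|^2\le\eps^{-1/2}\|r\|_1+\|t''\|^2/(4\lambda)=\eps^{-1/2}\|r\|_1+o_\eps(1)N .
\]
It remains to integrate $K(r)e^{\eps^{-1/2}\|r\|_1}$ over $\Pi-z_0$. Its integral over $\RR^{M+N}$ factorizes and is $e^{o_\eps(1)N}$. Its logarithm is $O(\sqrt N/\eps)$-Lipschitz. Comparing the hyperplane with a slab of width $\eps/\sqrt N$, we lose only a factor $O(\sqrt N/\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Corollary~\ref{cor:quad} with $T=\sqrt\lambda R(\theta)$ and Lemma~\ref{lem:mass} give $\EE_\theta e^{\lambda\|R(\theta)\|^2/2}\le e^{o_\eps(1)N}$. Now apply Markov's inequality.
\end{proof}

\subsection{Jacobian estimate}
With $D=\mathrm{diag}(\sech^2y)$, the derivative of $R$ at $\theta$ is
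\[
J(X,D)(\dot y,\dot n)=\big(XD\dot y-\dot n,\;X^\top\dot n-(I+dD)\dot y\big).
\]

\begin{lem}\label{lem:jacobian}
Let $D$ be deterministic and diagonal, with entries in $(0,1]$ whose empirical law tends to the law of $\sech^2Y$. With high probability under $\PP'$, the map $J=J(X,D)$ satisfies $\|J^{-1}\|_\op\le C$ and $\log|\det J|\le N\Lambda+o(N)$.
\end{lem}
\begin{proof}
Let $A=I+dD-D^{1/2}X^\top XD^{1/2}$, so that $|\det J|=|\det A|$. We first show that $A\succeq cI$ with high probability.

For small $\iota,c_0>0$, put
\[
t=1-\chi-\iota,\qquad E=(1-c_0)D^{-1}+dI,\qquad E_*=E-(\alpha\beta/t)I.
\]
We have $\alpha\beta/t=d+dv\iota+O(\iota^2)$ and $\beta dv=b^2$. So at $c_0=0$, the limit of $\frac\beta N\tr E_*^{-1}$ is $\chi+\iota b^2\EE\sech^4Y+O(\iota^2)$. By \ref{S1}, we can fix $\iota$ and then $c_0$ so that $E_*\succeq I/2$ and the limit is less than $\chi+\iota=1-t$.

Let $z\in\RR^N$ and $z'\in\RR^M$ be independent standard Gaussian vectors. With high probability $\frac\beta N\la z,E_*^{-1}z\ra\le1-t$. On this event, two applications of Cauchy--Schwarz give, for all $x$,
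\[
\Big(\sqrt{\alpha\beta}\,\|x\|+\sqrt{\beta/N}\,\la z,x\ra\Big)^2\le\frac{\alpha\beta\|x\|^2}{t}+\frac{\beta\la z,x\ra^2}{N(1-t)}\le\la x,Ex\ra .
\]
Slepian's inequality now yields
\[
\EE'\sup_{\la x,Ex\ra\le1}\|Xx\|\le\sqrt{\beta/N}\;\EE\sup_{\la x,Ex\ra\le1}\big(\|z'\|\|x\|+\la z,x\ra\big)\le1+o(1).
\]
By concentration, $X^\top X\preceq(1+o(1))E$ with high probability. Therefore $A\succeq\frac{c_0}2I$.

Suppose $J(\dot y,\dot n)=(r_1,r_2)$, and put $r'=-r_2-X^\top r_1$. Then
\[
AD^{1/2}\dot y=D^{1/2}r',\qquad \dot y=r'-(dI-X^\top X)D\dot y,\qquad \dot n=XD\dot y-r_1 .
\]
Since $\|X\|_\op\le C$ with high probability, these equations bound $\|J^{-1}\|_\op$.

Finally, let $\pi=\cN(0,D)$. When $A\succ0$,
\[
(\det A)^{-1/2}=\iint e^{-d\|x\|^2/2+\la\zeta,Xx\ra}\,\cN(0,I)(\mathrm d\zeta)\,\pi(\mathrm dx).
\]
Restrict the integral to the shells of Lemma~\ref{lem:bip}. That lemma applies for every $\gamma$, by \eqref{eq:psigauss} and \ref{S1}. With Gaussian concentration, it gives
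\[
-\log\det A\ge N\big(\alpha\log v-d(1-q)\big)-o(N)=-N\Lambda-o(N)
\]
with high probability.
\end{proof}

\subsection{Analysis of AMP}
Let $G$ be Gaussian, and let $z\sim\cN(0,I_N)$ be independent of it. Starting from $y^0=h+\sqrt sz$ and $n^{-1}=0$, define
\[
m^t=\tanh y^t,\qquad n^t=v(Xm^t-\chi n^{t-1}),\qquad y^{t+1}=h+X^\top n^t-dm^t .
\]
We use two standard facts about this iteration \cite{Bol14,BM11,BMN20}, valid for each fixed $t$.

The first is state evolution. The empirical laws of $(\xi_i,y_i^1-h_i,\dots,y_i^{t+1}-h_i)$ and $(n_a^0,\dots,n_a^t)$ converge in $\mathbb W_2$, in probability. In the limit, the coordinates other than $\xi$ are centered Gaussians independent of $\xi$. Writing $q_{j,l}=\lim\la m^j,m^l\ra/N$, the covariance of $y^{j+1}-h$ and $y^{l+1}-h$ is $b^2q_{j,l}$, and that of $n^j$ and $n^l$ is $\beta v^2q_{j,l}$.

The second is Gaussian conditioning. We can couple $X$ with a copy $\hat X$, independent of the iterates up to $(y^{t+1},n^t)$, so that $X-\hat X$ has rank $O(t)$.

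By induction $q_{t,t}=q$. Moreover $q_{t+1,t+2}=\Gamma(q_{t,t+1})$, where $\Gamma(a)=\EE[\tanh Y_1\tanh Y_2]$ and $Y_1,Y_2$ are copies of $Y$ that share $\xi$ and whose Gaussian parts have covariance $b^2a$. We have $\Gamma(q)=q$. Gaussian integration by parts and \ref{S1} give $|\Gamma'|\le b^2\EE\sech^4Y<1$ on $[-q,q]$. Hence $q_{t,t+1}\to q$. Since
\[
R(y^t,n^t)=\big(\chi(n^{t-1}-n^t),\;y^{t+1}-y^t\big),
\]
we can fix $t=t(\eps)$ so that $\|R(y^t,n^t)\|\le\eps^2\sqrt N$ with high probability.

\begin{ppn}\label{ppn:exist}
For small $\eps$, $\Crt\ge e^{-N(\Lambda+C\eps)}$ with high probability under $\PP'$.
\end{ppn}
\begin{proof}
Form $\bar\theta=(\bar y,\bar n)$ by clipping the coordinates of $y^t-h$ and $n^t$ at $\frac12\log N$. By $\mathbb W_2$ convergence, this moves $(y^t,n^t)$ by $o(\sqrt N)$. Let $D=\mathrm{diag}(\sech^2\bar y)$, $J=J(X,D)$ and $\hat J=J(\hat X,D)$. We work on the high probability event that $\hat J$ satisfies Lemma~\ref{lem:jacobian}, that $\|X\|_\op,\|\hat X\|_\op\le C$, and that $\|R(\bar\theta)\|\le2\eps^2\sqrt N$.

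Draw $r$ from the density $K$, and put $\theta=\bar\theta+\hat J^{-1}r$. The coordinates of $r$ are independent, centered, and subexponential at scale $\eps$. So each coordinate of $\hat J^{-1}r$ is subexponential at scale $C\eps$. With probability at least $3/4$ over $r$,
\[
\|\hat J^{-1}r\|\le C\eps\sqrt N,\qquad\|\hat J^{-1}r\|_4^2\le C\eps^2\sqrt N,\qquad\|\hat J^{-1}r\|_\infty\le C\eps\log N .
\]
For small $\eps$ and large $N$, these bounds and state evolution put $\theta$ in $\cS_\eps$. Since $\tanh''$ is bounded, they also give
\[
R(\theta)=R(\bar\theta)+r+(J-\hat J)\hat J^{-1}r+O(\eps^2\sqrt N).
\]
The matrix $(J-\hat J)\hat J^{-1}$ has bounded norm and rank $O(t)$. So the third term has mean square norm $O(t\eps^2)$.

Hence, on a set of $r$ with $K$-measure at least $\frac12$, we have $\theta\in\cS_\eps$ and $\|R(\theta)-r\|\le C\eps^2\sqrt N$. On this set,
\[
K(R(\theta))\ge K(r)e^{-\|R(\theta)-r\|_1/\eps}\ge K(r)e^{-C\eps N}.
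\]
Changing variables from $\theta$ to $r$ gives $\Crt\ge\frac12e^{-C\eps N}/|\det\hat J|$.
\end{proof}

\subsection{Proof of planted reduction}
\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The function $G\mapsto\log\Crt$ is tame. It is also $O(\sqrt N/\eps)$-Lipschitz in Frobenius norm, because $\|\nabla\log K\|_\infty\le1/\eps$ and $\|m\|,\|n\|=O(\sqrt N)$. By Proposition~\ref{ppn:exist} and Gaussian concentration, $\EE'\log\Crt\ge-N(\Lambda+C\eps)-o(N)$.

For $\kappa\in(0,1)$, Lemma~\ref{lem:lindeberg} and Gaussian concentration give
\[
\EE[\Crt^{-\kappa}]\le e^{o(N)}\EE'[\Crt^{-\kappa}]\le\exp\big(\kappa N(\Lambda+C\eps)+C\kappa^2N/\eps^2+o(N)\big).
\]
Take $\eps$ small in terms of $\gamma$, and $\kappa$ a small multiple of $\gamma\eps^2$. Markov's inequality yields \ref{R2}, in the form
\[
\PP\big(\Crt<e^{-N(\Lambda+\gamma/2)}\big)\le e^{-cN}.
\]
On $\bigcap_\theta\cE_\theta$ we have $\Crt=\int_{\cS_\eps}K(R(\theta))\mathbf 1_{\cE_\theta}\de\theta$. By \eqref{eq:volume}, this integral has expectation at most $e^{N(-\Lambda+o_\eps(1))}\sup_\theta\PP_\theta(\cE_\theta)$. A second use of Markov's inequality completes the proof.
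\end{proof}

\section{First moment in planted model}\label{sec:first}

\subsection{Local analysis of the first moment functional}
Let $\mathbf t=(\tanh Y,\sqrt sZ,\xi)$ and $\Sigma=\EE[\mathbf t\mathbf t^\top\sech^2Y]$. The coordinates of $\mathbf t$ are linearly independent, so $\Sigma\succ0$. Define a symmetric matrix $Q$ by
\[
\la u,Qu\ra=\frac{(u_2+du_1)^2}{p}+\Big(2b^2-\frac dq\Big)u_1^2+\beta\|u_3\|^2 .
\]
The next lemma explains why the AGS stability conditions are the right ones.

\begin{lem}\label{lem:stability}
We have $\Sigma^{-1}\succ Q$.
\end{lem}
\begin{proof}
Define
\begin{gather*}
T=\EE\sech^4Y,\qquad L=-\tfrac12\EE(\sech^2)''(Y),\qquad U=\EE[\xi\tanh Y\sech^2Y],\\
V=\EE[\xi\xi^\top\sech^2Y],\qquad L_*=L-2\beta\la U,(I-\beta V)^{-1}U\ra,\qquad\omega=2\beta qv-1 .
\end{gather*}
Along the branch in \ref{S3}, differentiating \eqref{eq:ags} gives $\mu'=-(I-\beta V)^{-1}U$ and $q'=L+2\beta\la U,\mu'\ra=L_*$. Since $\alpha=s(1-\chi)^2/(\beta^2q)$, we get
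\begin{equation}\label{eq:S3}
s\,\frac{\mathrm d\log\alpha}{\mathrm ds}=1+\omega b^2L_* .
\end{equation}

Gaussian integration by parts gives
\[
\Sigma=\begin{pmatrix}(T-L)/2&sL&U^\top\\ sL&s(1-q)-2s^2L&-2sU^\top\\ U&-2sU&V\end{pmatrix}.
\]
Also $Q=\mathrm{diag}(Q_1,\beta I)$, where
\[
Q_1=\begin{pmatrix}2b^2-\frac{b^2(1-q)}{qv}&\frac1{qv}\\[2pt] \frac1{qv}&\frac\beta s\end{pmatrix}.
\]
By \ref{S2}, the matrix $\Sigma^{-1}-\mathrm{diag}(0,\beta I)$ is positive definite. By the Woodbury identity, the upper left $2\times2$ block $\Sigma_*$ of its inverse is the corresponding block of $\Sigma$ with $L$ replaced by $L_*$. It remains to show that both eigenvalues of $Q_1\Sigma_*$, which are real, are less than $1$.

Put $\tau=b^2T$ and $l=b^2L_*$. Then $0<\tau<1$ by \ref{S1}, and $1+\omega l>0$ by \ref{S3} and \eqref{eq:S3}. We have $\det Q_1=\omega/(q^2v)$, and
\begin{align*}
\tr(Q_1\Sigma_*)&=(\tau-l)\Big(1-\frac{1-q}{2qv}\Big)+\chi+\frac{(1-\omega)l}v,\\
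\det(Q_1\Sigma_*)&=\frac\omega v\Big(\frac{(1-q)(\tau-l)}{2q}-\tau l\Big).
\end{align*}
Using $(1-q)(1+\omega)/(2qv)=\chi$, we find
\[
\det(I-Q_1\Sigma_*)=(1-\tau)(1+\omega l)/v>0 .
\]
So the two eigenvalues lie on the same side of $1$, and it suffices to show that their product is less than $1$. If $\omega\le0$, the product is nonpositive. If $\omega>0$, then $\omega(\tau-l)<1+\omega$ and $-\omega\tau l<1$. The product is then less than $\chi+1/v=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{ppn:first}}
Write $R(\theta)=(R_1,R_2)$. For any $\sigma\in\Sigma_N$,
\[
X\sigma=\frac{\la w+R_2,\sigma\ra}{\|n\|^2}\,n+\frac{\la m,\sigma\ra}{\|m\|^2}P_n^\perp R_1+X^\perp\sigma .
\]
So on the event $\cR$,
\begin{equation}\label{eq:decomp}
X\sigma=\frac{\la w,\sigma\ra}{\|n\|^2}\,n+X^\perp\sigma+O(\eta\sqrt N),
\end{equation}
and therefore
\[
\|X\sigma\|^2\le\frac{\la w,\sigma\ra^2}{\|n\|^2}+(1+\eta)\|X^\perp\sigma\|^2+O(\eta N).
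\]

For Gaussian $G$, we have $X^\perp\sigma\sim\cN(0,\varkappa P_n^\perp)$, where
\[
\varkappa=\frac\beta N\|P_m^\perp\sigma\|^2=\chi-2\beta u_1-\frac{\beta u_1^2}q+o_\eps(1).
\]
Take $r_0$ small enough that $\varkappa\le(1+\chi)/2$ on $U_{r_0}$. Use Corollary~\ref{cor:quad}, the independence of $X^\perp$ and $R(\theta)$ under $\PP'$, and Lemma~\ref{lem:mass}. For $\sigma\in U_{r_0}$, they give
\begin{equation}\label{eq:chisq}
\EE_\theta\,e^{(1+\eta)\|X^\perp\sigma\|^2/2}\le\exp\Big(N\Big(-\frac\alpha2\log(1-\varkappa)+\err\Big)\Big).
\end{equation}

Let $\bar\pi(\sigma)=e^{\la y,\sigma\ra}/\prod_i2\cosh y_i$ be the product law with mean $m$. By \eqref{eq:profile}, up to $o_\eps(1)$,
\begin{equation}\label{eq:expand}
\begin{aligned}
\la w,\sigma\ra/N&=p+u_2+du_1,\qquad\qquad \Xi\sigma/N=\mu+u_3,\\
\la y,\sigma\ra/N&=\beta\|\mu\|^2+s(1-q)+u_2+\beta\la\mu,u_3\ra,\\
-\tfrac\alpha2\log(1-\varkappa)&=\tfrac\alpha2\log v-du_1+\big(b^2-\tfrac d{2q}\big)u_1^2+O(|u_1|^3).
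\end{aligned}
\end{equation}
We may also rewrite \eqref{eq:f} as
\begin{equation}\label{eq:f2}
f=\EE\log(2\cosh Y)-\tfrac\beta2\|\mu\|^2-s(1-q)+\tfrac p2+\tfrac\alpha2\log v .
\end{equation}
When we combine these formulas, the terms linear in $u$ cancel, leaving
\begin{equation}\label{eq:single}
\EE_\theta[\mathbf 1_\cR e^{H(\sigma)}]\le\bar\pi(\sigma)\exp\Big(N\big(f+\tfrac12\la u,Qu\ra+O(\|u\|^3)+\err\big)\Big).
\end{equation}

Under $\bar\pi$, the vector $u$ is an average of independent centered vectors. Uniformly over bounded $\lambda\in\RR^{k+2}$, the quantity $N^{-1}\log\EE_{\bar\pi}e^{N\la\lambda,u\ra}$ is within $o_\eps(1)$ of
\[
\EE\big[\log\cosh(Y+\la\lambda,\mathbf t\ra)-\log\cosh Y-\la\lambda,\mathbf t\ra\tanh Y\big]=\tfrac12\la\lambda,\Sigma\lambda\ra+O(\|\lambda\|^3).
\]
For $\|\bar u\|\le r_0$, the Chernoff bound with $\lambda=\Sigma^{-1}\bar u$ gives
\[
\bar\pi(\|u-\bar u\|\le\eta)\le\exp\Big(N\big(-\tfrac12\la\bar u,\Sigma^{-1}\bar u\ra+O(\|\bar u\|^3)+\err\big)\Big).
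\]
By Lemma~\ref{lem:stability}, for small $r_0$ the sum of \eqref{eq:single} over $\{\|u-\bar u\|\le\eta\}\cap U_{r_0}$ is at most $e^{N(f-c\|\bar u\|^2+\err)}$. Cover $\{\|u\|\le r_0\}$ by finitely many such balls. This proves the first estimate. It also bounds the contribution of $U_{r_0}\setminus U_{r_0/2}$ by $e^{N(f-cr_0^2/4+\err)}$.

It remains to treat $\sigma\in U_{r_0}$ with $|O_{k+a}(\sigma)|>\delta/2$ for some $a\le M$. We have $(X\sigma)_a=\sqrt{\beta N}\,O_{k+a}(\sigma)$ and $|n_a|\le\log N$. So for small $\eta$, \eqref{eq:decomp} shows that on $\cR$ this event forces $(X^\perp\sigma)_a^2\ge\beta\delta^2N/16$. With $\lambda_1=(1-\chi)/4$, its indicator is then at most
\[
\exp\big(\tfrac12\lambda_1(X^\perp\sigma)_a^2-\lambda_1\beta\delta^2N/32\big).
\]
The bound \eqref{eq:chisq} still holds with the extra factor $e^{\lambda_1(X^\perp\sigma)_a^2/2}$. Indeed, this factor changes only one eigenvalue of the Gaussian quadratic form, and $(1+\eta+\lambda_1)\varkappa$ is bounded away from $1$. Summing over $\sigma$ and $a$ gives at most $e^{N(f-c\delta^2+\err)}$. This proves the second estimate. \qed

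\section{Lower bound in planted model}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{ppn:lower}]
Let $\pi=\bigotimes_i\pi_{y_i}$ be the law of $x=\sigma-m$ under $\bar\pi$. Define
\begin{gather*}
\cA=\{\sigma-m:\sigma\in U_\eta\},\qquad
\cZ=\big\{\zeta:\ |\|\zeta\|^2/N-\alpha v|\le\eta,\ |\la\zeta,n\ra|\le\eta N,\ \|\zeta\|_\infty\le\log N\big\},\\
\hat Z=\int_\cA\int_\cZ e^{\la\zeta,X^\perp x\ra}\,\cN(0,I)(\mathrm d\zeta)\,\pi(\mathrm dx).
\end{gather*}
Shifting a Gaussian integral by $n$ gives
\[
e^{\|X\sigma\|^2/2}\ge\int_\cZ\exp\big(\la n+\zeta,X\sigma\ra-\|n\|^2/2-\la n,\zeta\ra\big)\,\cN(0,I)(\mathrm d\zeta).
\]
On $\cR$ and for $\sigma\in U_\eta$, the exponent equals $N(p/2+\err)+\la\zeta,X^\perp x\ra$, by \eqref{eq:decomp} and \eqref{eq:expand}. Using \eqref{eq:f2}, we get that on $\cR$,
\begin{equation}\label{eq:lowerZ}
Z_N(U_\eta)\ge\exp\Big(N\big(f-\tfrac\alpha2\log v+\err\big)\Big)\,\hat Z .
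\end{equation}

We next check the hypotheses of Lemma~\ref{lem:bip}, with $O(\eta)$ in the role of its parameter $\gamma$. The sets $\cA$ and $\cZ$ have mass $1-o(1)$ under $\pi$ and $\cN(0,vI)$. On $\cA$ we have $\|x\|^2/N=1-q-2u_1+o_\eps(1)$. For $t\le2b^2$, the function $y\mapsto\psi_{\pi_y}(t)$ is uniformly Lipschitz, so Condition~\ref{con:plefka} gives
\[
N^{-1}\sum_i\psi_{\pi_{y_i}}(t)\le t^2/(4b^2)+o_\eps(1).
\]
For larger $t$ the same bound follows from $\psi_{\pi_y}(t)\le t/2$, which holds by Jensen's inequality because mutual information is nonnegative.

On $\cA\times\cZ$, the components of $x$ along $m$ and of $\zeta$ along $n$ have norm $O(\eta\sqrt N)$. So replacing $X^\perp$ by $X$ changes $\log\hat Z$ by $O(\eta N\|X\|_\op)$. Lemma~\ref{lem:bip} therefore gives
\[
\EE'\log\hat Z\ge N\big(\tfrac\alpha2\log v+\err\big).
\]

The function $G\mapsto\log\hat Z$ is tame and $C\sqrt N$-Lipschitz, and it depends only on $X^\perp$. For $\kappa\in(0,1)$, Lemmas~\ref{lem:lindeberg} and~\ref{lem:mass} and Gaussian concentration yield
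\[
\EE_\theta[\hat Z^{-\kappa}]\le e^{o(N)}\,\EE'_\theta[1]\,\EE'[\hat Z^{-\kappa}]\le\exp\Big(N\big(-\tfrac{\kappa\alpha}2\log v+C\kappa^2+\err\big)\Big).
\]
By \eqref{eq:lowerZ} and Markov's inequality, the event in the proposition has $\PP_\theta$-measure at most $e^{N(-\kappa\gamma+C\kappa^2+\err)}$. Take $\kappa$ to be a small multiple of $\gamma$.
\end{proof}

\appendix

\section{The Plefka condition for symmetric mixtures}\label{app:plefka}

We extend an argument of Lopatto \cite{Lop26}, who treated a constant external field. The new step is the bound \eqref{eq:posterior}.

\begin{proof}[Proof of Proposition~\ref{ppn:plefka}]
Write $Y=aS+\sqrt sZ$, where $a=\beta\mu_1$ and $S$ is a sum of $k$ uniform signs. Given $Y$, let $\sigma$ be a sign with mean $\tanh Y$. Put $Y_t=Y+t\sigma+\sqrt tZ'$, with $Z'$ a new standard Gaussian.

The function $\Psi(t)=\EE\psi_{\pi_Y}(t)$ has $\Psi(0)=\Psi'(0)=0$. Its second derivative is half the mean squared posterior variance \cite{GWSV11}, namely $\frac12\EE\sech^4Y_t$. So it suffices to show that $\EE\sech^4Y_t\le b^{-2}$ for all $t$.

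Suppose first that $a\ge s$. Since $k$ is odd, $|aS|\ge s$. The function $x\mapsto\EE\tanh^2(x+\sqrt sZ)$ is even and increasing in $|x|$, so $1-q\le\EE\sech^2(s+\sqrt sZ)$. This is the minimum mean square error for a uniform sign at signal-to-noise ratio $s$. It is at most the linear error $1/(1+s)$, and so $1-q\le q/s$. As $\tanh Y_t$ is a martingale in the natural coupling over $t$,
\[
\EE\sech^4Y_t\le\EE\sech^2Y_t\le1-q\le b^{-2}.
\]

Now suppose $a<s$. Let $\varpi$ be the density of $Y$. We claim that the even function $F=\varpi/\cosh$ decreases on $[0,\infty)$. We have $(\log\varpi)'(y)=(a\,\EE[S\mid Y=y]-y)/s$. So the claim follows if, for $y>0$,
\begin{equation}\label{eq:posterior}
\EE[S\mid Y=y]\le\tanh(ay/s)+y/a .
\end{equation}
Put $x=ay/s$ and $\lambda=2a^2/s$. The left side of \eqref{eq:posterior} is the mean of $j\tanh(jx)$ over odd $j>0$, with weights $\PP(S=j)\cosh(jx)e^{-\lambda j^2/4}$. Here $\PP(S=j)$ is nonincreasing in $j$ and $j\tanh(jx)$ is increasing. So the mean can only grow if $\PP(S=j)$ is replaced by $1$ for all odd $j>0$. By Jacobi's triple product, it then equals
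\[
\frac{\mathrm d}{\mathrm dx}\log\sum_{j\text{ odd}}e^{jx-\lambda j^2/4}=\tanh x+\sum_{i\ge1}\big(\tanh(x+i\lambda)+\tanh(x-i\lambda)\big).
\]
The function $z\mapsto\tanh(x+z)+\tanh(x-z)=2\sinh2x/(\cosh2x+\cosh2z)$ decreases on $[0,\infty)$ and has integral $2x$. So the last sum is at most $2x/\lambda=y/a$, proving \eqref{eq:posterior}.

Let $\varphi_t$ be the $\cN(0,t)$ density. Given $Y=y$, the density of $Y_t$ at $y'$ is $e^{-t/2}\varphi_t(y'-y)\cosh y'/\cosh y$. Hence
\begin{align*}
\EE\sech^4Y-e^{t/2}\,\EE\sech^4Y_t
=\frac12\iint\varphi_t(y-y')\big(F(y)-F(y')\big)\big(\sech^3y-\sech^3y'\big)\de y\de y' .
\end{align*}
Both $F$ and $\sech^3$ are even and decreasing in $|y|$, so the integrand is nonnegative. Thus $\EE\sech^4Y_t\le\EE\sech^4Y<b^{-2}$ by \ref{S1}.
\end{proof}

\section{Verification of stability at explicit loads}\label{app:numerics}

\begin{proof}[Proof of Corollary~\ref{cor:loads}]
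Let $z_0=2.6$ for the first assertion and $z_0=2.7$ for the second. Let $S$ be a sum of $k$ uniform signs. For $z\ge z_0$, set $\tau=1/(16z)$ and $Y=(zS+Z)/\tau$, and define
\[
\mu_1=\dots=\mu_k=\frac{\EE[S\tanh Y]}k,\quad s=\tau^{-2},\quad\beta=\frac z{\tau\mu_1},\quad q=\EE\tanh^2Y,\quad\alpha(z)=\frac{\mu_1^2(1-\chi)^2}{z^2q}.
\]
If $\chi<1$, this solves \eqref{eq:ags} at load $\alpha(z)$. We will show that it is a stable solution for all $z\ge z_0$. The function $\alpha(z)$ is continuous and tends to $0$, so the corollary then follows from a lower bound on $\alpha(z_0)$.

\emph{Preliminary estimates.} Let $\varphi$ be the standard Gaussian density. We use only the values $\varphi(2.6)<0.013584$ and $\varphi(2.7)<0.010421$. Let $Z'$ have density $\frac12\sech^2$, and let $\varrho$ be the density of $Z+\tau Z'$. Since $\tanh y=\EE\,\mathrm{sign}(y+Z')$,
\[
\EE[\tanh Y\mid S]=2\int_0^{zS}\varrho,\qquad\EE[(\sech^2)^{(j)}(Y)\mid S]=2\tau^{j+1}\varrho^{(j)}(zS).
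\]
The density $\varrho$ is even, log-concave, and a Gaussian convolution, so $-1\le(\log\varrho)''\le0$. Hence $|\varrho'(x)|\le|x|\varrho(x)$ and $\varrho''(x)\le x^2\varrho(x)$. The tangent bound $\varphi(x)\le\varphi(z)e^{-z(x-z)}$ and the value $\EE e^{Z'/16}=\frac{\pi/32}{\sin(\pi/32)}<1.0017$ give
\[
\varrho(x)\le1.0017\,\varphi(z)e^{-z(x-z)}.
\]

Put $\mu_*=\EE|S|/k=2^{1-k}\binom{k-1}{(k-1)/2}$ and $\nu=2k/(k+1)$. For all $j$ we have $\PP(|S|=j)\le\PP(|S|=1)=\nu\mu_*\le3/4$. Summing over odd $j$,
\[
\EE[S^2\varrho(zS)]\le1.002\,\nu\mu_*\varphi(z),\qquad
\mu_1\ge\mu_*\Big(1-\frac{2\nu}k\cdot\frac{1.002\,\varphi(z)}z\Big)\ge0.9947\,\mu_* .
\]
Therefore
\[
\chi\le\Theta:=\beta\,\EE[S^2\sech^2Y]=2\beta\tau\,\EE[S^2\varrho(zS)]\le2.015\,\nu z\varphi(z).
\]
The functions $z\varphi(z)$ and $z^3\varphi(z)$ decrease for $z\ge z_0$. So $\Theta\le0.1068$ in the first case and $\Theta\le0.1134$ in the second. In both cases $z^2\Theta\le0.827$.

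\emph{Stability.} We have $s(1-q)=2\,\EE\varrho(zS)/\tau\le24\cdot1.002\,z\varphi(z)<0.85$. In particular $q>0.99$, and \ref{S1} follows from $\sech^4\le\sech^2$.

We now use the notation of Lemma~\ref{lem:stability}. The matrix $\beta V$ has trace $k\chi$. Its eigenvalue on $(1,\dots,1)$ is $\Theta/k$, and by symmetry its other eigenvalues are equal, hence at most $3\chi/2$. This gives \ref{S2}.

Since $\beta>100$, we have $0<\omega<2\beta qv$. By \eqref{eq:S3}, condition \ref{S3} holds if $-2\beta sL_*<1-\chi$. The derivative bounds on $\varrho$ give
\[
-L\le\tau^3z^2\,\EE[S^2\varrho(zS)],\qquad\|U\|^2\le\tau^4z^2\,\EE[S^2\varrho(zS)]^2/k .
\]
The vector $U$ is parallel to $(1,\dots,1)$. Thus
\[
-2\beta sL_*\le z^2\Theta+\frac{z^2\Theta^2}{k-\Theta}=\frac{z^2\Theta}{1-\Theta/k}<0.86<1-\chi .
\]

\emph{The load.} We have $\alpha(z_0)\ge(0.9947\,\mu_*(1-\Theta)/z_0)^2$. In the first case $\mu_*=1/2$, and this bound exceeds $0.0291$. In the second case Wallis' inequality gives $\mu_*^2\ge2/(\pi k)$, and the bound exceeds $0.067/k>1/(15k)$.
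\end{proof}

\end{document}
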